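# A Chung–Fuchs theorem for inner functions and the sharp monotone Berry–Esseen bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give an integral test that decides recurrence for every inner function with a boundary Denjoy–Wolff point. The test involves no iteration, only the values of the function on one geodesic. It implies, for example, that the boundary map associated with a singular law of finite mean is recurrent exactly when the mean is zero. We also determine the return sequence of every recurrent parabolic inner function, without moment, symmetry or regularity assumptions. The same method settles the Berry–Esseen problem for the monotone central limit theorem with identically distributed summands. Under a third moment bound, the optimal rate in Kolmogorov distance is $n^{-1/4}\sqrt{\log n}$, and the logarithm is necessary.

## 1. Introduction and results

Let $\mathbb H$ be the upper half-plane. By Wolff's theorem, every holomorphic self-map of $\mathbb H$ without fixed points is Möbius conjugate to a map satisfying

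$$\operatorname{Im}F(z)\ge \operatorname{Im}z,\qquad F\ne \mathrm{id}.$$

Throughout, $F$ is such a map and $F^n$ is its $n$-th iterate. The ratio $F(iy)/(iy)$ has a limit in $[1,\infty)$ as $y\to\infty$, and $F$ is *parabolic* if this limit is $1$. The parabolic maps are exactly the functions

$$F_\mu=1/G_\mu,\qquad G_\mu(z)=\int\frac{\mu(dt)}{z-t},$$

where $\mu\neq\delta_0$ is a probability measure on $\mathbb R$. The iterate $F_\mu^n$ corresponds to the $n$-th monotone convolution power of $\mu$.

The map $F$ is *inner* if its boundary values $Tx=F(x+i0)$ are real almost everywhere. For $F=F_\mu$ this means that $\mu$ is singular, and then $T=T_\mu$ preserves Lebesgue measure.

The letters $c,C$ denote positive absolute constants, and $a\asymp b$ means $cb\le a\le Cb$.

### 1.1. Recurrence

Put
$$S_n(z)=\sum_{j=0}^{n-1}\operatorname{Im}\frac{-1}{F^j(z)} .$$
Whether $S_\infty(z)$ is finite does not depend on $z$. We use the following theorem of Aaronson ([1], [2, Ch. 6]; see also [11]).

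> Let $F$ be inner. If $S_\infty<\infty$, then $|T^nx|\to\infty$ almost everywhere. If $S_\infty=\infty$, then $F$ is parabolic and $T$ is conservative (recurrent) and pointwise dual ergodic, with return sequence $a_n(T)\sim S_n(z)/\pi$ for every $z\in\mathbb H$.

The return sequence is the normalization for which $a_n(T)^{-1}\sum_{j<n}\widehat T^jf\to\int f\,dx$ almost everywhere for all $f\in L^1$, where $\widehat T$ is the transfer operator.

To apply this theorem one must know the asymptotics of an orbit. These have been found in the following cases.

- Aaronson [1, 2] treated compactly supported $\mu$. He also treated odd inner functions (symmetric $\mu$), for which the imaginary axis is invariant and the problem is one-dimensional.
- Wang [17] proved conservativity for centred laws attracted to the Gaussian whose norming constants satisfy $\sum B_n^{-2}=\infty$.
- Arizmendi, Salazar and Wang [6] proved $a_n(T_\mu)\sim\sqrt{2n}/\pi$ for mean $0$ and variance $1$.
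- Ivrii [13] and Aaronson [3] recently completed the picture for finite variance.

There are also conditions in terms of the hyperbolic steps of an orbit [7] or of the Koenigs function (see [10, §7]), but these objects are themselves obtained by iteration. Boundary convergence for general parabolic inner functions of zero hyperbolic step is described in [10] as "a classical, yet challenging, question".

Our first theorem answers this question. Write

$$v(z)=F(z)-z,\qquad q(z)=-\frac1{v(z)},\qquad I(r)=\int_1^r \operatorname{Im}q(iy)\,\frac{dy}{y}.$$

The integrand is nonnegative.

**Theorem 1.** *For every $F$, inner or not, $S_\infty=\infty$ if and only if*
$$\int_1^\infty \operatorname{Im}\frac{1}{iy-F(iy)}\,\frac{dy}{y}=\infty. \tag{1}$$
*Thus the boundary map of an inner function $F$ is conservative if (1) holds, and almost every boundary orbit tends to $\infty$ otherwise.*

*Equivalently, if $f$ is a holomorphic self-map of the unit disc with Denjoy–Wolff point $1$, then*
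$$\sum_n\bigl(1-|f^n(0)|\bigr)=\infty\iff\int_0^1\operatorname{Re}\frac{1-s}{f(s)-s}\,ds=\infty .$$

The orbits may approach infinity tangentially, yet the test sees only the imaginary axis. It is the counterpart of the criterion $\int_0^1\operatorname{Re}(1-\mathbb Ee^{isX})^{-1}ds=\infty$ for recurrence of a random walk, due to Chung and Fuchs, Spitzer, Ornstein and Stone (see [9, 14, 16]).

**Corollary 2.** *Let $X$ have a singular law $\mu\ne\delta_0$. Put $A(y)=\mathbb E[X;\,|X|\le y]$ and $Q(y)=\mathbb E\min(1,X^2/y^2)$. Then $T_\mu$ is conservative if and only if*
$$\int_1^\infty\frac{Q(y)}{A(y)^2+y^2Q(y)^2}\,dy=\infty .$$
*In particular, if $\mathbb E|X|<\infty$, then $T_\mu$ is conservative if and only if $\mathbb EX=0$.*

### 1.2. Return sequences

For parabolic $F$ and $\lambda,t>0$ define
$$J(\lambda)=\int_1^\infty\operatorname{Im}\frac{-1}{v(iy)+i\lambda y}\,\frac{dy}{y},\qquad r_t=\min\{r\ge1:\ t\,|v(ir)|\le r\}.$$

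**Theorem 3.** *Let $F$ be parabolic.*

*(a) If $|F(i)-i|\le1$, which can always be arranged by conjugating with a dilation, then $S_n(i)\asymp J(1/n)$ for all $n\ge1$.*

*(b) If $F$ is inner and $T$ is conservative, then $a_n(T)\asymp I(r_n)$ for all large $n$.*

*(c) Under the assumptions of (b), the equation $\int_i^{\zeta}dw/v(w)=n$ has a unique solution $\zeta_n\in\mathbb H$, and*
$$a_n(T)\sim\frac1\pi\operatorname{Im}\int_i^{\zeta_n}\frac{dw}{w\,(w-F(w))}.$$

**Corollary 4.** *Let $F$ be inner, and suppose that $v(iy)/(iy)\sim e^{i\beta}y^{-\alpha}\ell(y)$, where $1<\alpha\le2$, $|\beta|\le\pi/2$, and $\ell>0$ is slowly varying. Then $T$ is conservative and*
$$a_n(T)\sim\frac{\alpha^{1-1/\alpha}\cos(\beta/\alpha)}{\pi(\alpha-1)}\cdot\frac n{r_n}.$$
*The hypothesis holds for every centred singular law in the classical domain of attraction of an $\alpha$-stable law, $1<\alpha\le2$.*

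This sequence is regularly varying of index $1-1/\alpha$. The Darling–Kac theorem [2, Cor. 3.7.3] therefore gives Mittag-Leffler limit laws for the occupation times of all these maps.

### 1.3. The monotone Berry–Esseen problem

Let $X$ have law $\mu$, not necessarily singular, with mean $0$ and variance $1$. Define $\mu_n$ by $F_{\mu_n}(z)=n^{-1/2}F_\mu^n(\sqrt n\,z)$. By the monotone central limit theorem of Muraki (see [17] for unbounded $X$), $\mu_n$ converges to the arcsine law $\gamma$ on $[-\sqrt2,\sqrt2]$, for which $F_\gamma(z)=\sqrt{z^2-2}$. Put
$$\Delta_n(\mu)=\sup_x\bigl|\mu_n((-\infty,x])-\gamma((-\infty,x])\bigr| .$$

The best previous bounds known to us are those of [6]. They are $O(n^{-1/8})$ under a condition implied by a finite fourth moment, and $O(n^{-1/4})$ under a condition implied by a finite sixth moment. A compactly supported example in [6] shows that $n^{-1/4}$ cannot be improved in general. Bounds in Lévy distance and operator-valued versions appear in [5].

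Set
$$M_n=\frac{\bigl|\mathbb E[X^3;\,|X|\le\sqrt n]\bigr|}{\sqrt n},\qquad K_n=\mathbb E\bigl[X^2\min(1,X^2/n)\bigr],\qquad \Lambda_n=M_n+K_n\log\frac e{K_n}.$$

**Theorem 5.** *For every $\mu$ with mean $0$ and variance $1$, and every $n\ge1$,*
$$\Delta_n(\mu)\le C\sqrt{\Lambda_n}. \tag{2}$$
*Moreover, for such laws:*

*(a) $\Delta_n(\mu)\le C\,(\mathbb E|X|^3)^{1/2}\,n^{-1/4}\sqrt{\log n}$ for $n\ge2$.*

*(b) For every large $n$ there is a three-point law with $\mathbb E|X|^3\le4$ and $\Delta_n(\mu)\ge c\,n^{-1/4}\sqrt{\log n}$. For every positive sequence $b_n=o(n^{-1/4}\sqrt{\log n})$ there is a single law with $\mathbb E|X|^3\le4$ and $\limsup\Delta_n(\mu)/b_n=\infty$.*

*(c) If $\mathbb E[|X|^3\log(e+|X|)]<\infty$, then $\Delta_n(\mu)=O(n^{-1/4})$. If $\mathbb EX^4<\infty$ and $\mathbb EX^3=0$, then $\Delta_n(\mu)=O(\sqrt{(\log n)/n})$.*

In particular, a finite third moment does not give the rate $n^{-1/4}$.

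### 1.4. Method

Comparing iterates with the flow of $F(z)-z$ is a classical idea, which underlies Fatou coordinates. In monotone probability, Anshelevich and Williams [4] compared iterates with semigroups. Our comparison (Lemma 6) has an error controlled by the growth of $\log\operatorname{Im}z$ alone. It therefore remains useful for all time and along tangential orbits. We then estimate the Green function of the flow by an energy inequality in the Hardy space.

## 2. Orbits and the flow

A *Pick function* is a holomorphic function $p$ on $\mathbb H$ with $\operatorname{Im}p\ge0$. If $p\not\equiv0$, then $p$ has no zeros and $-1/p$ is again a Pick function. Thus $v$ and $q$ are Pick functions. The Schwarz–Pick lemma gives
$$|p'(z)|\le\frac{\operatorname{Im}p(z)}{\operatorname{Im}z}. \tag{3}$$
In particular, along a path of hyperbolic length $d=\int|dz|/\operatorname{Im}z$, the function $\operatorname{Im}p$ changes by a factor of at most $e^d$. This is Harnack's inequality.

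Put $\psi(y)=v(iy)/(iy)$. Then $\operatorname{Re}\psi\ge0$ and $q(iy)=i/(y\psi(y))$. Applying (3) to $v$ and to $q$ shows that
$$|\psi|\text{ is nonincreasing},\qquad |q(ir)|\le|q(i)|+I(r)\quad(r\ge1). \tag{4}$$

Given $z_0\in\mathbb H$, let $z_j=F^j(z_0)$ and $y_j=\operatorname{Im}z_j$. Interpolate the orbit linearly:
$$z(t)=z_j+(t-j)\,v(z_j)\quad(j\le t\le j+1),\qquad y(t)=\operatorname{Im}z(t).$$
The function $y(t)$ is nondecreasing.

**Lemma 6.** *Suppose $|v(z_0)|\le\delta y_0$ with $0<\delta\le1$. Then each segment $[z_j,z_{j+1}]$ has hyperbolic length at most $2\delta$, and for all non-integer $t>0$,*
$$\bigl|1+q(z(t))\,\dot z(t)\bigr|\le23\,\frac{\dot y(t)}{y(t)}. \tag{5}$$

*Proof.* Write $v_j=v(z_j)$ and $s_j=|v_j|/y_j$. By the Schwarz–Pick lemma, $|z_{j+1}-z_j|^2/(y_jy_{j+1})$ is nonincreasing in $j$, so it is at most $\delta^2$. Hence
$$s_j^2\le\delta^2y_{j+1}/y_j\le\delta^2(1+s_j),$$
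which forces $s_j\le2\delta$. The $j$-th segment lies at heights at least $y_j$, so its hyperbolic length is at most $s_j$. Also $y_{j+1}\le3y_j$.

By (3) and Harnack's inequality, $|q'|\le e^2\operatorname{Im}q(z_j)/y_j$ on this segment. We have $q(z_j)v_j=-1$ and $|v_j|^2\operatorname{Im}q(z_j)=\operatorname{Im}v_j$. Therefore, for $j<t<j+1$,
$$|1+q(z(t))v_j|=|v_j|\,|q(z(t))-q(z_j)|\le e^2\frac{|v_j|^2\operatorname{Im}q(z_j)}{y_j}=e^2\frac{\dot y(t)}{y_j}\le3e^2\frac{\dot y(t)}{y(t)} .$$
Finally, $3e^2<23$. ∎

By the theorem of Berkson and Porta [8], the Pick function $v$ generates a semigroup $(\phi_t)_{t\ge0}$ of holomorphic self-maps of $\mathbb H$, with
$$\phi_0=\mathrm{id},\qquad\partial_t\phi_t=v\circ\phi_t=v\,\phi_t'.$$
Clearly $\operatorname{Im}\phi_t(z)\ge\operatorname{Im}z$. Define
$$W_t(z)=\int_0^t\frac{-ds}{\phi_s(z)} .$$
Since $v\,\partial_z(-1/\phi_s)=\partial_s(-1/\phi_s)$, we have
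$$v(z)W_t'(z)=\frac1z-\frac1{\phi_t(z)},\qquad\text{so}\qquad|v(z)W_t'(z)|\le\frac2{\operatorname{Im}z}. \tag{6}$$

**Lemma 7.** *Under the hypothesis of Lemma 6, for all $n\ge1$,*
$$e^{-2\delta}S_n(z_0)-\frac{46}{y_0}\le\operatorname{Im}W_n(z_0)\le e^{2\delta}S_n(z_0)+\frac{46}{y_0}.$$

*Proof.* Let $\xi(t)=1+q(z(t))\dot z(t)$, so that $\dot z=(1-\xi)\,v(z)$. By (6),
$$\frac d{dt}W_{n-t}(z(t))=\frac1{z(t)}-\xi(t)\left(\frac1{z(t)}-\frac1{\phi_{n-t}(z(t))}\right).$$
Integrating over $[0,n]$ and using (5) gives
$$\left|W_n(z_0)-\int_0^n\frac{-dt}{z(t)}\right|\le46\int_0^n\frac{\dot y}{y^2}\,dt\le\frac{46}{y_0}.$$
Take imaginary parts and apply Harnack's inequality to $\operatorname{Im}(-1/z)$ on each segment. ∎

## 3. The Green function of the flow

**Proposition 8.** *Let $F$ be parabolic. Then for all $t>0$,*
$$\operatorname{Im}W_t(i)\asymp J(1/t)\asymp I(r_t)+t/r_t .$$

*Proof.* Fix $\lambda>0$ and put
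$$r=r_{1/\lambda},\qquad I=I(r),\qquad B=\frac1{\lambda r},\qquad D=\lambda\int_1^r|q(iy)|^2dy .$$
By (4), $|\psi|>\lambda$ on $[1,r)$ and $|\psi|\le\lambda$ on $[r,\infty)$.

**Step 1: the size of $J$.** Since $\operatorname{Re}\psi\ge0$,
$$J(\lambda)=\int_1^\infty\frac{\lambda+\operatorname{Re}\psi}{|\lambda+\psi|^2}\,\frac{dy}{y^2}\asymp\int_1^\infty\frac{\lambda+\operatorname{Re}\psi}{\max(\lambda,|\psi|)^2}\,\frac{dy}{y^2}. \tag{7}$$
In particular $J(2\lambda)\asymp J(\lambda)$. In the last integral, $[1,r]$ contributes exactly $D+I$, and $[r,\infty)$ contributes between $B$ and $2B$.

If $r>1$, then $\lambda y|q(iy)|\le1$ on $[1,r]$. Integration by parts and (3) give
$$D\le\lambda r|q(ir)|^2+2\lambda\int_1^r|q(iy)|\operatorname{Im}q(iy)\,dy\le B+2I. \tag{8}$$
If $r=1$, then $D=0$. In both cases $J(\lambda)\asymp I+B$.

**Step 2: an energy inequality.** Give $H^2(\mathbb H)$ the norm $\|u\|^2=\frac1{2\pi}\int_{\mathbb R}|u|^2dx$. Its reproducing kernel is $k_w(z)=i/(z-\bar w)$. Point evaluation and the Fejér–Riesz inequality give
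$$|u(ir)|^2\le\frac{\|u\|^2}{2r},\qquad\int_0^\infty|u(iy)|^2dy\le\pi\|u\|^2. \tag{9}$$

Composition with $\phi=\phi_t$ is a contraction of $H^2$. We recall the argument of Elliott and Jury [12]. The function $p=\phi-\mathrm{id}$ is a Pick function, and
$$k_w(z)-k_{\phi(w)}(\phi(z))=k_{\phi(w)}(\phi(z))\cdot\frac{p(z)-\overline{p(w)}}{z-\bar w}$$
is a product of positive semidefinite kernels. So $k_w\mapsto k_{\phi(w)}$ extends to a contraction, whose adjoint is composition with $\phi$.

Let $k=k_i$, and define
$$u_t=\int_0^te^{-\lambda s}\,k\circ\phi_s\,ds,\qquad u=u_\infty\in H^2,\qquad R=R(\lambda)=\operatorname{Re}u(i).$$
Since $\operatorname{Re}k>0$, we have $\operatorname{Re}u>0$. The semigroup property gives $u-u_t=e^{-\lambda t}u\circ\phi_t$. Differentiating pointwise at $t=0$ yields
$$vu'=\lambda u-k. \tag{10}$$
Taking norms instead yields
$$\|u\|^2-2\operatorname{Re}\langle u,u_t\rangle\le e^{-2\lambda t}\|u\|^2 .$$
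As $t\to0$, the functions $u_t/t$ are bounded in $H^2$ and converge pointwise to $k$, so they converge weakly. Since $\langle u,k\rangle=u(i)$, we obtain
$$\lambda\|u\|^2\le R. \tag{11}$$

**Step 3: $R(\lambda)\asymp J(\lambda)$.** Evaluate (10) at $ir$. We have $|v(ir)|\le\lambda r$, and $|u'(ir)|\le|u(ir)|/r$ by (3) applied to $iu$. Hence, by (9) and (11),
$$\frac1{2r}\le k(ir)\le2\lambda|u(ir)|\le\sqrt{2\lambda R/r}.$$
This says that
$$B\le8R. \tag{12}$$

Next, divide (10) by $v$ and integrate from $i$ to $ir$. Since $k(iy)=1/(1+y)$,
$$u(i)-u(ir)=i\lambda\int_1^rq(iy)u(iy)\,dy-i\int_1^r\frac{q(iy)}{1+y}\,dy .$$
The last term, with its sign, has real part $\tilde I=\int_1^r\operatorname{Im}q(iy)\,(1+y)^{-1}dy$, and $I/2\le\tilde I\le I$. By Cauchy–Schwarz, (9), (11) and (8),
$$|R-\tilde I|\le\sqrt{RB/2}+\sqrt{\pi RD}\le C\sqrt{R(I+B)} .$$
This gives $R\le C(I+B)$. Together with (12) it also gives $I/2\le R+C\sqrt{R(I+8R)}$, and hence $I\le CR$. Using (12) once more, $R\asymp I+B\asymp J(\lambda)$.

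**Step 4: removing the Laplace transform.** Let $V(t)=\int_0^t\operatorname{Re}k(\phi_s(i))\,ds$. For $\operatorname{Im}z\ge1$ we have $\operatorname{Re}k(z)\asymp\operatorname{Im}(-1/z)$, so $V(t)\asymp\operatorname{Im}W_t(i)$. Also $R(\lambda)=\int_0^\infty e^{-\lambda s}dV(s)$, so $V(t)\le eR(1/t)$.

In the other direction, the doubling property of $J$ gives
$$R(\lambda)\le V(t)+e^{-\lambda t/2}R(\lambda/2)\le V(t)+Ce^{-\lambda t/2}R(\lambda).$$
Take $\lambda=N/t$ with $N$ a large absolute constant. Then $V(t)\ge R(N/t)/2\ge cJ(1/t)$. ∎

## 4. Proofs of the ergodic results

**Proof of Theorem 3(a).** Apply Lemma 7 with $z_0=i$ and $\delta=1$. The additive constant can be absorbed, because both quantities are bounded below. Indeed $S_n(i)\ge1$, and
$$\operatorname{Im}W_n(i)\ge\operatorname{Im}W_1(i)\asymp J(1)\ge1/4$$
by (7) and $|\psi|\le1$ on $[1,\infty)$. Hence $S_n(i)\asymp\operatorname{Im}W_n(i)$, and Proposition 8 applies. ∎

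**Proof of Theorems 1 and 3(b).** Suppose first that $F$ is not parabolic. Then $\operatorname{Im}v(z)\ge a\operatorname{Im}z$ for some $a>0$. So $\operatorname{Im}F^j(i)\ge(1+a)^j$ and $|q(iy)|\le1/(ay)$, and both $S_\infty$ and $I(\infty)$ are finite.

Now let $F$ be parabolic. Since $\psi$ never vanishes, $r_n\to\infty$, and $n/r_n=|q(ir_n)|$ once $r_n>1$. Choose $b\ge1$ with $|\psi(b)|\le1$. Apply Theorem 3(a) and Proposition 8 to $F(bz)/b$. For $r_n>b$ this gives
$$S_n(ib)\asymp I(r_n)-I(b)+|q(ir_n)| .$$
By (4), the right side lies between $I(r_n)-I(b)$ and $2I(r_n)+|q(i)|$. Hence $S_\infty=\infty$ if and only if $I(\infty)=\infty$. In that case $S_n(ib)\asymp I(r_n)$ for large $n$. The statements about $T$ follow from Aaronson's theorem.

For the disc version, conjugate by $z=i(1+w)/(1-w)$. Then $1-|w|^2=4\operatorname{Im}z/|z+i|^2\asymp\operatorname{Im}(-1/z)$ when $\operatorname{Im}z\ge1$. The substitution $y=(1+s)/(1-s)$ gives
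$$I(\infty)=\int_0^1\left(\operatorname{Re}\frac{1-s}{f(s)-s}-1\right)\frac{ds}{1+s}.\qquad∎$$

**Proof of Theorem 3(c).** Let $h(z)=\int_i^zdw/v(w)=-\int_i^zq(w)\,dw$. The average of $q$ over a segment is nonzero, because either $\operatorname{Im}q>0$ everywhere or $q$ is a nonzero constant. So $h$ is injective.

The point $\zeta_t=\phi_t(i)$ satisfies $h(\zeta_t)=t$, and the substitution $w=\zeta_s$ gives
$$W_n(i)=\int_i^{\zeta_n}\frac{q(w)}w\,dw .$$
It remains to show that $\operatorname{Im}W_n(i)\sim\pi a_n(T)$.

Fix $b$ with $\delta=|\psi(b)|\le1$. By (6), $W_n(ib)-W_n(i)$ is bounded in $n$. Also $S_n(ib)\sim\pi a_n(T)\to\infty$. By Lemma 7, every limit point of $\operatorname{Im}W_n(i)/(\pi a_n(T))$ lies in $[e^{-2\delta},e^{2\delta}]$. Let $b\to\infty$, so that $\delta\to0$. ∎

**Proof of Corollary 2.** For any probability law $\mu$, put
$$\theta(y)=1-iyG_\mu(iy)=\mathbb E\frac X{X-iy}=\mathbb E\frac{X^2+iXy}{X^2+y^2}.$$
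Directly from the definitions,
$$\psi=\frac\theta{1-\theta},\qquad\frac Q2\le\operatorname{Re}\theta\le Q,\qquad|y\operatorname{Im}\theta-A|\le\frac{yQ}2. \tag{13}$$
Thus $y^2|\theta|^2\asymp A^2+y^2Q^2$, and
$$\frac{\operatorname{Im}q(iy)}y+\frac1{y^2}=\frac1{y^2}\operatorname{Re}\frac1{\theta(y)}\asymp\frac{Q}{A^2+y^2Q^2}.$$
The first assertion now follows from Theorem 1.

Suppose $\mathbb E|X|<\infty$. If $\mathbb EX\ne0$, the integral converges, because $A(y)\to\mathbb EX$ and $\int_0^\infty Q\,dy=2\mathbb E|X|$. If $\mathbb EX=0$, dominated convergence gives $y\theta(y)\to0$. Then $|q(iy)|\to\infty$, and $I(\infty)=\infty$ by (4). ∎

**Proof of Corollary 4.** Since $|q(iy)|\to\infty$, the map $T$ is conservative by (4) and Theorem 1. The function $r_t$ is regularly varying of index $1/\alpha$, and $t\psi(r_t)\to e^{i\beta}$.

The Pick functions $r_tq(r_tz)/t$ converge to $ie^{-i\beta}(z/i)^{\alpha-1}$ on the imaginary axis. By normality they converge locally uniformly on $\mathbb H$. Karamata's theorem gives
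$$h(ir)=\int_1^r\frac{dy}{y\psi(y)}\sim\frac1{\alpha\psi(r)} .$$
Consequently $h(r_tz)/t\to e^{-i\beta}(z/i)^\alpha/\alpha$ locally uniformly.

This limit equals $1$ at $z_*=i\alpha^{1/\alpha}e^{i\beta/\alpha}\in\mathbb H$. Hurwitz's theorem and the injectivity of $h$ give $\zeta_t/r_t\to z_*$. Therefore
$$\operatorname{Im}(-1/\zeta_t)\sim\alpha^{-1/\alpha}\cos(\beta/\alpha)/r_t .$$
Integrate over $[0,n]$ by Karamata's theorem and use $\operatorname{Im}W_n(i)\sim\pi a_n(T)$. This proves the formula.

Finally, a centred law in the $\alpha$-stable domain of attraction satisfies the classical expansion $1-\mathbb Ee^{-isX}\sim a\,s^\alpha\ell(1/s)$ as $s\downarrow0$, with $\operatorname{Re}a>0$. Since
$$\theta(y)=y\int_0^\infty e^{-ys}\bigl(1-\mathbb Ee^{-isX}\bigr)\,ds,$$
the Abelian theorem for Laplace transforms gives $\psi(y)\sim\theta(y)\sim a\,\Gamma(1+\alpha)y^{-\alpha}\ell(y)$. ∎

## 5. The Berry–Esseen upper bound

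Fix $n$ and write $M=M_n$, $K=K_n$. From $x^2\min(1,x^2)\ge x^2-1/4$ we get
$$\frac3{4n}\le K\le1. \tag{14}$$

Let $\Lambda$ be any number with $\Lambda\ge\Lambda_n$. Let $L$ be a large absolute constant. We may assume $L\Lambda\le1$, since otherwise the bound $\Delta_n\le C\sqrt\Lambda$ is trivial. Up to and including (19), the constants do not depend on $L$.

**Step 1: the vector field.** We apply Section 2 to $F(z)=n^{-1/2}F_\mu(\sqrt n\,z)$, for which $F^n=F_{\mu_n}$. Let $\tau$ be the image of the probability measure $t^2\mu(dt)$ under $t\mapsto t/\sqrt n$. The identity
$$\frac z{z-t}=1+\frac tz+\frac{t^2}{z(z-t)}$$
gives $z/F(z)=1+G_\tau(z)/(nz)$. Hence
$$q(z)=n\bigl(z+g(z)\bigr),\qquad g(z)=F_\tau(z)-z+\frac1{nz}. \tag{15}$$
Since $q/n$ is a Pick function and $q(iy)/(niy)\to1$, its Nevanlinna representation gives
$$g(z)=a+\int\frac{1+tz}{t-z}\,\sigma(dt),\qquad g(i)=a+i\sigma(\mathbb R),$$
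with $a$ real and $\sigma$ a finite positive measure.

Apply (13) to $\tau$ at $y=1$, where $|A(1)|=M$ and $Q(1)=K$. We get $F_\tau(i)-i=i\theta/(1-\theta)$, with $0\le\operatorname{Re}\theta\le K$ and $|\operatorname{Im}\theta|\le M+K$. Also $|\theta|^2\le K\le1/4$ by Cauchy–Schwarz. With (14), it follows that $|a|\le C(M+K)$ and $\sigma(\mathbb R)\le CK$. Since $\frac{1+tw}{t-w}=w+\frac{1+w^2}{t-w}$,
$$|g(w)|\le CM+CK\,\frac{1+|w|^2}{\operatorname{Im}w}\qquad(w\in\mathbb H). \tag{16}$$
Integrating vertically up to height $3$, horizontally across, and down again gives
$$\Bigl|\int_w^{w'}g\Bigr|\le C\Lambda\qquad\text{if }|w|,|w'|\le3\text{ and }\operatorname{Im}w,\operatorname{Im}w'\ge K. \tag{17}$$

**Step 2: the iterates.** Define
$$\eta(x)=\begin{cases}\sqrt{L\Lambda},&|x|<1,\\ L\Lambda,&1\le|x|\le\sqrt2,\end{cases}\qquad\Omega=\{x+iy:\ |x|\le\sqrt2,\ y\ge\eta(x)\}.$$
Let $z=x+iy\in\Omega$. We check that $|v(z)|\le y$, that is, $ny|z+g(z)|\ge1$.

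- If $y\ge\sqrt{L\Lambda}$, then $|z+g(z)|\ge y$ and $ny^2\ge nLK\ge1$.
- Otherwise $|x|\ge1$ and $L\Lambda\le y\le1$. Then (16) gives $|g(z)|\le C/L\le1/2$, so $ny|z+g(z)|\ge nLK/2\ge1$.

Thus Lemma 6 applies with $z_0=z$. Integrating (5) and using (15), we obtain for $0\le t\le n$
$$z(t)^2=z^2-\frac{2t}n-2\int_z^{z(t)}g+\rho(t),\qquad|\rho(t)|\le\frac{46}n\log\frac{y(t)}y. \tag{18}$$

Suppose $y\le1$, so that $|z|^2\le3$. As long as $|z(t)|\le3$, the last two terms of the identity are at most $C\Lambda$ in modulus, by (17) and (14). Then $|z(t)|^2\le5+C\Lambda<9$. By continuity, $|z(t)|<3$ for all $t\le n$.

Suppose $y\ge1$. Since $|v(w)|\le1/(n\operatorname{Im}w)$, the path $z([0,n])$ has Euclidean length at most $1/y$. On this path $|g|\le C\Lambda y$ by (16), and $y(t)\le2y$. The last two terms are again at most $C\Lambda$.

In both cases,
$$F_{\mu_n}(z)^2=z^2-2+\varepsilon(z),\qquad|\varepsilon(z)|\le C_0\Lambda\qquad(z\in\Omega). \tag{19}$$

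Now fix $L$, large enough for the preceding steps and with $L\ge2C_0$. On $\Omega$ we have $|z^2-2|\ge y\ge L\Lambda$, so $\omega=\varepsilon/(z^2-2)$ satisfies $|\omega|\le1/2$. The ratio $F_{\mu_n}/F_\gamma$ is continuous, has square $1+\omega$, and tends to $1$ along each vertical ray. It therefore equals the principal root $(1+\omega)^{1/2}$. Consequently, on $\Omega$,
$$|G_{\mu_n}|\le2|G_\gamma|=\frac2{|z^2-2|^{1/2}},\qquad|G_{\mu_n}-G_\gamma|\asymp\frac{|\varepsilon(z)|}{|z^2-2|^{3/2}}. \tag{20}$$

**Step 3: inversion.** We use a form of Pleijel's inequality [15]. For a probability measure $\nu$, put
$$P_\nu(x,y)=\int\Bigl(\frac12+\frac1\pi\arctan\frac{x-t}y\Bigr)\nu(dt).$$
Then $\partial_yP_\nu=-\pi^{-1}\operatorname{Re}G_\nu(x+iy)$, and $P_\nu\to1/2$ as $y\to\infty$. The elementary inequality
$$\Bigl|\arctan\frac1s-\frac s{1+s^2}\Bigr|\le\frac\pi{2(1+s^2)},$$
used with $s=(x-t)/y$ and with $\arctan(1/0)=\pi/2$, gives
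$$|\nu((-\infty,x])-P_\nu(x,y)|\le y\,|G_\nu(x+iy)| .$$

Let $|x|\le\sqrt2$, $\eta=\eta(x)$ and $z=x+i\eta$. By (19) and (20),
$$\bigl|\mu_n((-\infty,x])-\gamma((-\infty,x])\bigr|\le\frac{3\eta}{|z^2-2|^{1/2}}+C\Lambda\int_\eta^\infty\frac{ds}{s^{3/2}} .$$
We have $|z^2-2|\ge1$ if $|x|<1$, and $|z^2-2|\ge\eta$ always. So both terms are at most $C\sqrt\Lambda$. For $|x|>\sqrt2$, monotonicity bounds the difference by its value at $\pm\sqrt2$. This proves (2).

**Parts (a) and (c) of Theorem 5.** By (14), $\log(e/K_n)\le C\log n$ for $n\ge2$. Part (a) follows from $M_n,K_n\le\mathbb E|X|^3/\sqrt n$.

The functions $x/\log(e+x)$ and $x\log(e+x)$ increase on $[0,\infty)$, so
$$K_n\le\frac{\mathbb E[|X|^3\log(e+|X|)]}{\sqrt n\,\log(e+\sqrt n)}.$$
This gives the first claim of (c). If $\mathbb EX^3=0$, then $M_n,K_n\le\mathbb EX^4/n$, which gives the second. ∎

## 6. The logarithm is necessary

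We prove Theorem 5(b). The logarithm comes from rare values of $X$ close to $\sqrt{2n}$, which after rescaling sit at the edge of the arcsine law.

**The examples.** For a probability measure $\kappa$ on $(0,\infty)$, define $\mu$ by
$$F_\mu(z)=z-\frac1{z+g_0(z)},\qquad g_0(z)=\int\frac t{t-z}\,\kappa(dt).$$
Here $g_0$ is a Pick function with $g_0(iy)\to0$, so $z+g_0=F_\nu$ for a probability measure $\nu$. Thus $F_\mu=z-G_\nu$, which means that $\mu$ has mean $0$ and variance $1$ (see [6, §2.1]).

On $(-\infty,-2]$ the function $g_0$ is analytic with values in $(0,1)$. So $F_\mu$ is analytic, real and nonzero there, and hence $X\ge-2$ almost surely. For $\tau=t^2\mu(dt)$, formula (15) with $n=1$ gives $F_\tau(x)-x=g_0(x)-1/x\to0$ as $x\to-\infty$. Therefore
$$\int\frac{xt}{x-t}\,\tau(dt)=\frac{x\,(x-F_\tau(x))}{F_\tau(x)}\longrightarrow0\qquad(x\to-\infty).$$
Monotone convergence on $t>0$ and bounded convergence on $[-2,0]$ show that $\mathbb EX^3$ exists and equals $0$. It follows that
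$$\mathbb E|X|^3=2\,\mathbb E[|X|^3;\,X<0]\le4\,\mathbb EX^2=4 .$$

**The error at the edge.** In Section 5 we may now take $\Lambda=C_1n^{-1/2}\log n$, with $C_1$ absolute and $n$ larger than an absolute constant. Put
$$\eta=L\Lambda,\qquad z=\sqrt2+i\eta\in\Omega,\qquad w=F_{\mu_n}(z).$$
Then $|z^2-2|\asymp\eta$ and $|w|\le3$. Moreover $\arg(z^2-2)\in[\pi/2,3\pi/4]$ and $|\arg(1+\omega)|\le\pi/6$. So $\arg w\in[\pi/6,\pi/2]$, and $|t-w|\ge t/2$ for all $t>0$.

Let $\kappa_n$ be the image of $\kappa$ under $t\mapsto t/\sqrt n$. The function $g$ in (15) is
$$g(\zeta)=n^{-1/2}\int\frac t{t-\zeta}\,\kappa_n(dt).$$
Hence (18) gives
$$\operatorname{Re}\varepsilon(z)=\frac2{\sqrt n}\int t\log\frac{|t-w|}{|t-z|}\,\kappa_n(dt)+O\Bigl(\frac{\log n}n\Bigr).$$

The integrand is at least $t\log(t/16)$ for $t\le6$, and at least $t\log\frac{t-3}{t+2}$ for $t\ge6$. So it is bounded below by $-C$. At $t=\sqrt2$ it is at least $\sqrt2\log\frac1{\sqrt2\,\eta}$, which exceeds $\frac12\log n$ for large $n$. With $p_n=\kappa(\{\sqrt{2n}\})$, we obtain
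$$|\varepsilon(z)|\ge n^{-1/2}(p_n\log n-C).$$

Integration by parts gives $|G_{\mu_n}(z)-G_\gamma(z)|\le\pi\Delta_n(\mu)/\eta$. By (20), $\Delta_n(\mu)\ge c\,|\varepsilon(z)|\,\eta^{-1/2}$. Therefore
$$\Delta_n(\mu)\ge c\Bigl(p_n-\frac C{\log n}\Bigr)n^{-1/4}\sqrt{\log n}. \tag{21}$$

For the first assertion of Theorem 5(b), take $\kappa=\delta_{\sqrt{2n}}$. Then $p_n=1$, and $\mu$ is a three-point law because $F_\mu$ is a real rational function of degree three.

For the second assertion, choose $n_1<n_2<\cdots$ such that
$$\log n_j\ge4^j,\qquad b_{n_j}\le4^{-j}n_j^{-1/4}\sqrt{\log n_j},$$
and take $\kappa=\sum_{j\ge1}2^{-j}\delta_{\sqrt{2n_j}}$. By (21), $\Delta_{n_j}(\mu)/b_{n_j}\ge c(2^j-C)$ for large $j$, and this tends to infinity. ∎
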